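\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rt}{\sqrt{\,\cdot\,}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The singular two-phase Stefan problem]{Uniqueness through blow-ups for the singular two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Stefan problem in which a supercooled liquid meets a superheated solid. Its front is not monotone and can jump in either direction. Global physical solutions were constructed in \cite{BS}, and we address their uniqueness. For all integrable initial densities, we prove that physical solutions cannot branch at a positive time, whatever blow-ups occur. At time zero, we assume that the two densities are bounded and have averages $a,b<1$ at the front; they may oscillate above the critical value $1$. For all $(a,b)$ off one explicit curve, the physical solution is then unique if and only if an explicit scalar equation has a single root. When $a=b$, the threshold is $\pi/4$. The proofs develop the contraction-by-averaging argument that Mustapha and Shkolnikov introduced for one phase.
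\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the free boundary problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_t u=\frac12\partial_{xx}u,\;\; x>\Lambda_t, \qquad \partial_t v=\frac12\partial_{xx}v,\;\; x<\Lambda_t,\\
u(0,x)=f(x),\;\; v(0,-x)=g(x),\;\; x>0,\qquad u(t,\Lambda_t)=v(t,\Lambda_t)=0,\\
\dot\Lambda_t=\frac12\partial_xu(t,\Lambda_t+)+\frac12\partial_xv(t,\Lambda_t-),\qquad \Lambda_{0-}=0,
\end{cases}
\end{equation}
where $f$ and $g$ are non-negative and integrable on $(0,\infty)$. A supercooled liquid of temperature $-u$ lies to the right of the front $\Lambda$, and a superheated solid of temperature $v$ lies to its left. Each phase pulls the front into itself, which strengthens its own pull and weakens that of the other phase. The latent heat has been absorbed into $f$ and $g$, so we do not normalize their masses. The choice $g=0$ gives the one-phase supercooled Stefan problem.

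\medskip

Already for $g=0$ the front can be forced to jump \cite[Theorem 1.1]{HLS}. We therefore use the probabilistic formulation of Baker and Shkolnikov \cite{BS}, written in terms of running maxima. Extend $f$ and $g$ by zero to $\R$, put $F(x)=\int_{-\infty}^x f$ and $G(x)=\int_{-\infty}^x g$, and let $B$ be a standard Brownian motion. For a bounded function $\ell$, set
\[
Y_t[\ell]=\sup_{0\le s\le t}(\ell_s-B_s).
\]
A right particle follows $x+B$, with $x$ distributed as $f(x)\dd x$, and is absorbed by time $t$ if $x\le Y_t[\Lambda]$. A left particle follows $-x-B$, with $x$ distributed as $g(x)\dd x$, and is absorbed by time $t$ if $x\le Y_t[-\Lambda]$. The front is the difference of the absorbed masses:
\begin{equation}\label{MV}
\Lambda_t=\Gamma[\Lambda]_t:=\EE\big[F(Y_t[\Lambda])\big]-\EE\big[G(Y_t[-\Lambda])\big].
\end{equation}
By a \emph{solution} we mean a right-continuous function satisfying \eqref{MV} on some interval $[0,T)$. It has bounded variation, being a difference of two bounded non-decreasing functions.

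\medskip

Equation \eqref{MV} does not determine the jumps $\Delta\Lambda_t=\Lambda_t-\Lambda_{t-}$. Let $u(t-,\cdot)$ and $v(t-,\cdot)$ be the densities at time $t$ of the right and left particles not absorbed during $[0,t)$. Write
\[
f_t(x)=u(t-,\Lambda_{t-}+x),\qquad g_t(x)=v(t-,\Lambda_{t-}-x),
\]
so that $f_0=f$ and $g_0=g$, and let $F_t$, $G_t$ be the corresponding distribution functions. The jump sizes prescribed by the one-phase rule of \cite{DIRT} are
\[
J_t^+=\inf\{x>0:\,F_t(x)<x\},\qquad J_t^-=\inf\{x>0:\,G_t(x)<x\}.
\]
We call a solution \emph{physical} if
\begin{equation}\label{phys}
-J_t^-\le\Delta\Lambda_t\le J_t^+\quad\text{for all } t\ge0.
\end{equation}
Only upper bounds on the jumps are imposed here. Our uniqueness statements therefore apply to every stricter version of the rule, and the solutions that we construct attain the prescribed sizes exactly.

\medskip

Much is known when $g=0$. Physical solutions exist under mild assumptions \cite{DIRT,CRS}. They are unique under weak feedback \cite{LS}, and for bounded densities with locally finitely many changes of monotonicity \cite{DNS}. Mustapha and Shkolnikov \cite{MS} treated oscillating densities, by observing that a contraction argument needs only averages of $f$ to stay below $1$. More recently, Mu\~noz \cite{Mu} showed that short-time uniqueness implies global uniqueness and that jumps do not accumulate at positive times. Blore and Hambly \cite[Theorem 3.1]{BH} obtained uniqueness whenever the minimal solution is continuous on some interval $(0,\epsilon)$. In all these works the front is non-decreasing.

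\medskip

For two phases, the main result of \cite{BS} is the existence of a global solution with physical jumps; see \cite{GZ} for earlier PDE work on two-phase problems with supercooling. To our knowledge, uniqueness has remained open beyond classical solutions and the regime $\|f\|_\infty+\|g\|_\infty<1$, where the argument of \cite{LS} applies and no jumps occur. The difficulty is that the two feedback effects add up. At a blow-up, one phase alone brings the contraction constant to $1$ and leaves no room for the other.

\medskip

In the spirit of \cite{MS}, we impose a condition on averages:
\begin{equation}\label{avg}
f,g\ \text{are bounded},\qquad \lim_{x\downarrow0}\frac{F(x)}{x}=a\in[0,1),\qquad \lim_{x\downarrow0}\frac{G(x)}{x}=b\in[0,1).
\end{equation}
Let $\phi$ and $\Phi$ be the density and the distribution function of a standard normal variable $\NN$, and define
\begin{equation}\label{Theta}
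k(c)=\frac{\phi(c)}{1-\Phi(c)},\qquad \Theta(c)=a\,k(c)-b\,k(-c)-c,\qquad c\in\R.
\end{equation}
Our first theorem says that $\Theta$ decides the question.

\begin{thm}\label{thm:main}
Assume \eqref{avg}.
\begin{enumerate}[label=(\roman*)]
\item If $\Theta(c)=0$ and $\Theta'(c)<0$, there is exactly one physical solution on $[0,\infty)$ with $\Lambda_t/\sqrt t\to c$ as $t\downarrow0$.
\item If, in addition, $\Theta$ has no other zero, this is the only physical solution on $[0,\infty)$.
\item If $\Theta(c_1)<0<\Theta(c_2)$ for some $c_1<c_2$, there are at least two physical solutions on $[0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The function $\Theta$ has a multiple zero at $c$ exactly when $ak(c)-bk(-c)=c$ and $ak'(c)+bk'(-c)=1$. This linear system for $(a,b)$ has a positive determinant, so it defines one curve parametrized by $c$. Off this curve, either (ii) or (iii) applies. We do not settle all cases on the curve. For constant data on the two half-lines, the zeros of $\Theta$ give the classical similarity solutions $c\sqrt t$. It is elementary that there can be several of them; the point of the theorem is that they govern the uniqueness of physical solutions for all time.
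\end{rmk}

The passage from short times to all times requires no assumption on the data.

\begin{thm}\label{thm:cont}
Let $f,g\ge0$ be integrable and let $t_0>0$. Every physical solution on $[0,t_0)$ has exactly one extension to a physical solution on $[0,\infty)$. For every $t>0$, this extension satisfies
\[
J_t^+J_t^-=0,\qquad \Delta\Lambda_t=J_t^+-J_t^-,
\]
and has only finitely many jumps in $[t,\infty)$.
\end{thm}

Thus non-uniqueness can only originate at time zero. This may be compared with \cite{CK}, where a single phase between two fronts can lose uniqueness after an instantaneous freezing. The criterion of Theorem \ref{thm:main} is easy to apply.

\begin{coro}\label{coro:explicit}
Assume \eqref{avg}. There is exactly one physical solution on $[0,\infty)$ if $a+b\le1$ or if $a=b<\pi/4$. There are at least two if $a=b>\pi/4$.
\end{coro}

\begin{coro}\label{coro:sin}
Let $f,g\ge0$ be bounded and integrable, with
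\[
f(x)=a\big(1+\sin x^{-\alpha}\big),\qquad g(x)=a\big(1+\sin x^{-\alpha'}\big)
\]
for small $x>0$, where $\alpha,\alpha'>0$. The physical solution is unique for $0\le a<\pi/4$ and is not unique for $\pi/4<a<1$.
\end{coro}

For $a\in(1/2,\pi/4)$, both densities in Corollary \ref{coro:sin} exceed $1$ arbitrarily close to the front. Our last result goes beyond \eqref{avg} and allows one phase to be critical.

\begin{prop}\label{prop:crit}
Let $f,g\ge0$ be bounded and integrable. Suppose that $f(x)\le1$ and $F(x)<x$ for small $x>0$, and that $g(x)=O(x^7)$ as $x\downarrow0$. Then there is exactly one physical solution on $[0,\infty)$.
\end{prop}

As in \cite{LS,DNS,MS}, we compare two solutions through their running maxima. From \cite{MS} we take the idea that the randomness of the running maximum averages an oscillating density. We use it in two ways. Under \eqref{avg}, log-concavity makes the average over the \emph{value} of the maximum asymptotically exact. At a blow-up, we average over the \emph{time} at which the maximum is attained, and this improves the contraction constant by a power of $t$. The improvement suffices because the opposite phase then vanishes at the front to infinite order. We also count oscillations of the density, as was done for one phase in \cite{DNS,Mu}.

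\medskip

Section \ref{sec:main} contains the short-time analysis under \eqref{avg} and derives Theorem \ref{thm:main} from it and Theorem \ref{thm:cont}. Section \ref{sec:examples} proves the two corollaries. Section \ref{sec:cont} proves Theorem \ref{thm:cont} and Proposition \ref{prop:crit}, using only the lemmas and propositions of Section \ref{sec:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $p_t$ for the heat kernel and put $S_t=Y_t[0]$, which has the law of $\sqrt t\,|\NN|$. For a solution $\Lambda$, we set
\[
L^+_t=\EE[F(Y_t[\Lambda])],\qquad L^-_t=\EE[G(Y_t[-\Lambda])].
\]
The problem is symmetric under $(\Lambda,f,g)\mapsto(-\Lambda,g,f)$, and $\Gamma$ preserves order:
\begin{equation}\label{mono}
\ell\le\ell'\ \text{on }[0,t]\quad\Longrightarrow\quad\Gamma[\ell]_t\le\Gamma[\ell']_t.
\end{equation}
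Since $k(c)=\EE[\NN\,|\,\NN>c]$, we have $k'=k(k-c)=1-\operatorname{Var}(\NN\,|\,\NN>c)\in(0,1)$. In particular, $0<k(c)\le k(0)+c_+$, and for $a,b<1$,
\begin{equation}\label{ends}
\Theta(-\infty)=\infty,\qquad \Theta(\infty)=-\infty.
\end{equation}

We begin with square root barriers. The first identity below is classical.

\begin{lem}\label{lem:sqrt}
For every $c\in\R$, we have $\EE\big[Y_1[c\rt]\big]=k(c)$. Under \eqref{avg},
\[
\lim_{t\downarrow0}\,\Gamma[c\rt]_t/\sqrt t=c+\Theta(c).
\]
\end{lem}

\noindent\textbf{Proof.} Denote the expectation by $\widetilde k$, and let $\tau_x=\inf\{s:\,x+B_s\le c\sqrt s\}$ for $x>0$. By scaling, $\int_0^\infty\PP(\tau_x\le s)\dd x=\widetilde k\sqrt s$. The martingale $e^{-x-B_s-s/2}$ is bounded up to time $\tau_x$ and tends to zero. Hence
\[
\EE\big[e^{-c\sqrt{\tau_x}-\tau_x/2};\,\tau_x<\infty\big]=e^{-x}.
\]
Integration over $x$ gives $\widetilde k\int_0^\infty e^{-cz-z^2/2}\dd z=1$, that is, $\widetilde k=k(c)$. The second claim follows from scaling and dominated convergence, because $F(\sqrt t\,y)/\sqrt t\to ay$ and $G(\sqrt t\,y)/\sqrt t\to by$ for $y\ge0$. \qed

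\begin{lem}\label{lem:slope}
Assume \eqref{avg}, and let $\Lambda$ be a solution with $\Lambda_0=0$. Then $\underline c=\liminf_{t\downarrow0}\Lambda_t/\sqrt t$ and $\overline c=\limsup_{t\downarrow0}\Lambda_t/\sqrt t$ are finite, and $\Theta(\underline c)\le0\le\Theta(\overline c)$.
\end{lem}

\noindent\textbf{Proof.} Fix $a'\in(a,1)$ and $\delta>0$ such that $F(y)\le a'y+\|f\|_\infty(y-\delta)_+$ for $y\ge0$. By right-continuity, $\overline\Lambda_t:=\sup_{s\le t}\Lambda_s\le\delta/2$ for small $t$. Therefore
\[
\overline\Lambda_t\le L_t^+\le\EE[F(\overline\Lambda_t+S_t)]\le a'(\overline\Lambda_t+\sqrt t)+\|f\|_\infty\,\EE[(S_t-\delta/2)_+],
\]
and $\overline\Lambda_t=O(\sqrt t)$. By symmetry, $|\Lambda_t|=O(\sqrt t)$. If $c>\overline c$, then $\Lambda\le c\rt$ near zero, so \eqref{mono} and Lemma \ref{lem:sqrt} give $\overline c\le c+\Theta(c)$. Letting $c\downarrow\overline c$, we obtain $\Theta(\overline c)\ge0$. The other inequality is symmetric. \qed

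\medskip

The next proposition is the averaging step. It requires no smoothness of the barriers, and the densities enter only through their weak limit.

\begin{prop}\label{prop:avg}
Let $\ell^n$ be right-continuous functions on $[0,1]$ that converge uniformly to $c\rt$, and let $0<\lambda_n\to0$. Let $f^n\ge0$ be uniformly bounded and vanish on $(-\infty,0]$, and suppose that $F^n(y):=\int_{-\infty}^yf^n\to ay$ for all $y\ge0$. Then
\[
\limsup_{n\to\infty}\,\frac1{\lambda_n}\,\EE\Big[F^n\big(Y_1[\ell^n+\lambda_n\rt]\big)-F^n\big(Y_1[\ell^n]\big)\Big]\le a\,k'(c).
\]
\end{prop}

\noindent\textbf{Proof.} Define
\[
P_n(\theta,y)=\PP\big(Y_1[\ell^n+\theta\rt]\le y\big),\qquad P(\theta,y)=\PP\big(Y_1[(c+\theta)\rt]\le y\big).
\]
These functions are log-concave in $(\theta,y)$. Indeed, restrict the supremum to finitely many times. The constraints $\ell^n_s+\theta\sqrt s-B_s\le y$ are then finitely many linear inequalities in $(\theta,y,B)$, and marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pr}. Now let the finite set increase to a dense set containing $0$ and $1$.

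By the support theorem for Brownian motion, $P>0$ on $\R\times(0,\infty)$. So $P$ is continuous there, and $P_n\to P$ there pointwise. The quantity to be estimated equals $\int_0^\infty f^nq_n$, where
\[
q_n(y)=\frac{P_n(0,y)-P_n(\lambda_n,y)}{\lambda_n}\ge0.
\]

Fix $y>0$ and $\theta>0$. For large $n$, concavity of $\log P_n(\cdot,y)$ yields
\[
q_n(y)\le P_n(0,y)\,\frac{\log P_n(0,y)-\log P_n(\lambda_n,y)}{\lambda_n}\le P_n(0,y)\,\frac{\log P_n(0,y)-\log P_n(\theta,y)}{\theta}.
\]
Sending $n\to\infty$ and then $\theta\downarrow0$, we find
\begin{equation}\label{qlim}
\limsup_{n\to\infty}q_n(y)\le q(y):=\lim_{\theta\downarrow0}\frac{P(0,y)-P(\theta,y)}{\theta}.
\end{equation}
By Fatou's lemma and Lemma \ref{lem:sqrt},
\begin{equation}\label{qint}
\int_0^\infty q\le\lim_{\theta\downarrow0}\frac{k(c+\theta)-k(c)}{\theta}=k'(c).
\end{equation}

Next, $Y_1[\ell^n+\lambda_n\rt]\le Y_1[\ell^n]+\lambda_n$, so that
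\[
q_n(y)\le\overline q_n(y):=\frac{P_n(0,y)-P_n(0,y-\lambda_n)}{\lambda_n},\qquad \int_0^\infty\overline q_n\le1.
\]
Log-concavity in $y$ implies $\overline q_n(y)\to\partial_yP(0,y)$ at each $y>0$ where this derivative exists. The limit has integral $\PP(Y_1[c\rt]>0)$ over $(0,\infty)$, which equals $1$ by the law of the iterated logarithm. By Scheff\'e's lemma, $\overline q_n$ converges in $L^1(0,\infty)$. Together with \eqref{qlim} and dominated convergence, this shows that $\int_0^\infty(q_n-q)_+\to0$.

Finally, $f^n\to a$ weakly-$*$ in $L^\infty(0,\infty)$. Hence
\[
\int_0^\infty f^nq_n\le\int_0^\infty f^nq+\|f^n\|_\infty\int_0^\infty(q_n-q)_+\longrightarrow a\int_0^\infty q,
\]
and \eqref{qint} concludes the proof. \qed

\begin{prop}\label{prop:local}
Assume \eqref{avg} and $\Theta'(c)<0$. Any two solutions $\Lambda$, $\Lambda'$ with $\Lambda_t/\sqrt t\to c$ and $\Lambda'_t/\sqrt t\to c$ as $t\downarrow0$ agree near zero.
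\end{prop}

\noindent\textbf{Proof.} Suppose not. After exchanging $\Lambda$ and $\Lambda'$ if necessary,
\[
\lambda_n:=\sup_{0<s\le1/n}\frac{\Lambda'_s-\Lambda_s}{\sqrt s}
\]
is positive for all large $n$ and tends to zero. Pick $t_n\in(0,1/n]$ with $\Lambda'_{t_n}-\Lambda_{t_n}\ge(1-1/n)\lambda_n\sqrt{t_n}$. By \eqref{mono},
\begin{equation}\label{contr}
1-\frac1n\le\frac{\Gamma[\Lambda+\lambda_n\rt]_{t_n}-\Gamma[\Lambda]_{t_n}}{\lambda_n\sqrt{t_n}}.
\end{equation}
Rescale by setting $\ell^n_s=\Lambda_{t_ns}/\sqrt{t_n}$. For the right phase, apply Proposition \ref{prop:avg} to $\ell^n$ and $f(\sqrt{t_n}\,\cdot)$. For the left phase, apply it to $-\ell^n-\lambda_n\rt$ and $g(\sqrt{t_n}\,\cdot)$. The upper limit of the right-hand side in \eqref{contr} is thus at most
\[
ak'(c)+bk'(-c)=1+\Theta'(c)<1,
\]
a contradiction. \qed

\medskip

It remains to construct solutions for a short time. Part (b) of the following lemma will be used in Section \ref{sec:cont}.

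\begin{lem}\label{lem:exist}
In each of the following cases there is a continuous solution on some interval $[0,T)$, $T>0$, with $\Lambda_0=0$.
\begin{enumerate}[label=(\alph*)]
\item Condition \eqref{avg} holds, and $\Theta(c_-)>0>\Theta(c_+)$ for some $c_-<c_+$. The solution can then be taken to satisfy $c_-\rt\le\Lambda\le c_+\rt$.
\item For some $\delta>0$, we have $f\le1$, $g\le1$, $F(x)<x$ and $G(x)<x$ on $(0,\delta)$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} Put $\ell^\pm=c_\pm\rt$ in case (a), and $\ell^\pm\equiv\pm\epsilon$ with $\epsilon=\delta/4$ in case (b). We claim that for small $T$,
\begin{gather}
\Gamma[\ell^-]\ge\ell^-\quad\text{and}\quad\Gamma[\ell^+]\le\ell^+\quad\text{on }[0,T],\label{barrier}\\
(p_t*f)(x)<1\quad\text{and}\quad(p_t*g)(-x)<1\quad\text{for }t\in(0,T],\ x\in[\ell^-_t,\ell^+_t].\label{below}
\end{gather}
In case (a), Lemma \ref{lem:sqrt} gives \eqref{barrier}. Moreover, $(p_t*f)(\sqrt t\,\xi)\to a\Phi(\xi)$ locally uniformly in $\xi$, because $f(\sqrt t\,\cdot)\to a\mathbf 1_{(0,\infty)}$ weakly-$*$. With the analogous statement for $g$, this gives \eqref{below}. In case (b), $\Gamma[\ell^+]_t\le\EE[F(\epsilon+S_t)]\to F(\epsilon)<\epsilon$ as $t\downarrow0$. For $|x|\le\epsilon$ and small $t$, we also have
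\[
1-(p_t*f)(x)\ge p_t(2\epsilon)\,(\epsilon-F(\epsilon))-p_t(3\epsilon)\,\|f\|_{L^1}>0.
\]
The remaining inequalities are symmetric.

All functions on $[0,T]$ between $\ell^-$ and $\ell^+$ form a complete lattice. The map $\Gamma$ is defined on it, since $Y_t[\ell]$ is a Lipschitz function of the path $B$ for any bounded $\ell$. By \eqref{mono} and \eqref{barrier}, $\Gamma$ is an order-preserving self-map of this lattice, so it has a fixed point $\Lambda=L^+-L^-$ by Tarski's theorem \cite{Ta}.

Let $t\in[0,T)$, and suppose that $d:=\max(\Lambda_t,\Lambda_{t+})-\Lambda_{t-}>0$. With the convention $L^+_{0-}=0$,
\[
d\le L^+_{t+}-L^+_{t-}=F_t(d).
\]
For $t>0$, we have $F_t(d)<d$ by \eqref{below} and the bound $u(t-,\cdot)\le p_t*f$. For $t=0$, we must be in case (b) with $d\le\epsilon$, and again $F(d)<d$. So $d>0$ is impossible. By symmetry, $\Lambda_{t-}=\Lambda_t=\Lambda_{t+}$. \qed

\medskip

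\noindent\textbf{Proof of Theorem \ref{thm:main}.} Under \eqref{avg} we have $J_0^\pm=0$, so every physical solution has $\Lambda_0=0$. The solutions in Lemma \ref{lem:exist} are continuous, hence physical, and Theorem \ref{thm:cont} extends them to $[0,\infty)$.

(i) Choose $\epsilon>0$ such that $\Theta>0$ on $[c-\epsilon,c)$ and $\Theta<0$ on $(c,c+\epsilon]$. Lemma \ref{lem:exist}(a) with $c_\pm=c\pm\epsilon$ provides a physical solution, and Lemma \ref{lem:slope} shows that $\overline c\le c\le\underline c$ for it. Two physical solutions with $\Lambda_t/\sqrt t\to c$ agree near zero by Proposition \ref{prop:local}, and then everywhere by Theorem \ref{thm:cont}.

(ii) Here $\Theta>0$ on $(-\infty,c)$ and $\Theta<0$ on $(c,\infty)$. By Lemma \ref{lem:slope}, every physical solution satisfies $\Lambda_t/\sqrt t\to c$, and (i) applies.

(iii) By \eqref{ends}, we can apply Lemma \ref{lem:exist}(a) to $(c_-,c_+)=(-K,c_1)$ and to $(c_-,c_+)=(c_2,K)$ with $K$ large. The resulting solutions differ at all small positive times. \qed

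%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of specific initial conditions}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The symmetric threshold rests on the following inequality.

\begin{lem}\label{lem:pi}
For all $c>0$, we have $k(c)-k(-c)<4c/\pi$.
\end{lem}

\noindent\textbf{Proof.} With $z=2\Phi(c)-1$, the left-hand side is $4\phi(c)z/(1-z^2)$. So we need to show that
\[
D(c):=1-z^2-\frac{\pi\phi(c)z}{c}>0.
\]
Note that $D(0+)=D(\infty)=0$. From $z'=2\phi$ and $z-2c\phi(c)=2\int_0^cx^2\phi(x)\dd x$, we compute
\[
D'(c)=\phi(c)\,z\,\big(\pi M(c)-(4-\pi)\big),\qquad M(c)=\frac{\int_0^1x^2e^{-c^2x^2/2}\dd x}{\int_0^1e^{-c^2x^2/2}\dd x}.
\]
The derivative of $M$ with respect to $c^2/2$ is minus a variance, so $M$ decreases strictly from $1/3$ to $0$. As $\pi/3>4-\pi$, the function $D$ first increases and then decreases. It is therefore positive. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{coro:explicit}.} If $a+b\le1$, then $\Theta'<0$ everywhere, since $k'<1$. By \eqref{ends}, Theorem \ref{thm:main}(ii) applies. If $a=b$, then $\Theta$ is odd, and $\Theta'(0)=4a/\pi-1$ because $k'(0)=2/\pi$. For $a<\pi/4$, Lemma \ref{lem:pi} shows that $0$ is the only zero, so Theorem \ref{thm:main}(ii) applies again. For $a>\pi/4$, we have $\Theta(-\epsilon)<0<\Theta(\epsilon)$ for small $\epsilon>0$, and Theorem \ref{thm:main}(iii) applies. \qed

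\medskip

\noindent\textbf{Proof of Corollary \ref{coro:sin}.} Since $\sin y^{-\alpha}=\alpha^{-1}y^{1+\alpha}(\cos y^{-\alpha})'$, integration by parts gives $\int_0^x\sin y^{-\alpha}\dd y=O(x^{1+\alpha})$. Hence \eqref{avg} holds with $b=a$, and we conclude by Corollary \ref{coro:explicit}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Refined analysis at blow-ups}\label{sec:cont}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{thm:cont} by restarting the problem at a time $t>0$. Let $\Lambda$ be a solution on $[0,t)$, and continue it as
\[
\Lambda_{t+s}=\Lambda_{t-}+\Delta+\widetilde\Lambda_s,\qquad s\ge0,\qquad\widetilde\Lambda_0=0.
\]
By the Markov property, the result is a solution if and only if
\begin{equation}\label{jump}
\Delta=F_t(\Delta)-G_t(-\Delta)
\end{equation}
and $\widetilde\Lambda$ is a solution for the data
\begin{equation}\label{restart}
\widetilde f(x)=f_t(x+\Delta),\qquad\widetilde g(x)=g_t(x-\Delta),\qquad x>0.
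\end{equation}
Subsection \ref{sub:crit} gives a uniqueness result for data in which one phase may be critical. Subsection \ref{sub:prof} describes the data that can arise in \eqref{restart}, and Subsection \ref{sub:end} combines the two.

\subsection{A contraction for a critical phase}\label{sub:crit}

Part (i) of the next proposition is a two-phase version of the lower bound on jumps in \cite[Proposition 1.2]{HLS}. The quantity $m_t$ in the proof is the mass of the boundary layer ahead of the front, which is also central in \cite{DT}.

\begin{prop}\label{prop:critlocal}
Let $f,g$ be bounded, let $g(x)=O(x^7)$ as $x\downarrow0$, and let $\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item If $F(x)\ge x$ on $(0,\delta)$, there is no solution with $\Lambda_0=0$.
\item If $f\le1$ on $(0,\delta)$, any two solutions starting from $0$ agree near zero.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof.} Let $\Lambda$ be a solution with $\Lambda_0=0$, and write $Y_t=Y_t[\Lambda]$ and $Z_t=Y_t[-\Lambda]$. Both are non-negative. Throughout, $t$ is small and $O(\cdot)$ refers to $t\downarrow0$.

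\medskip

\noindent\textbf{Step 1: the left phase.} Since $g$ is bounded, $g(x)\le Cx^7$ for all $x>0$. From $-\Lambda\le L^-$ we get $Z_t\le L^-_t+S_t$, so that
\[
L^-_t=\EE[G(Z_t)]\le C'\big((L^-_t)^8+t^4\big).
\]
By right-continuity, $L^-_t\to0$. It follows that
\begin{equation}\label{left}
L^-_t=O(t^4),\qquad \EE[Z_t^7]=O(t^{7/2}).
\end{equation}

\medskip

\noindent\textbf{Step 2: the boundary layer.} Put $m_t=\EE[Y_t]-\Lambda_t$. In terms of the Brownian motion $W_r=B_t-B_{t-r}$,
\begin{equation}\label{m1}
m_t=\EE\Big[\sup_{0\le r\le t}\big(W_r-(\Lambda_t-\Lambda_{t-r})\big)\Big].
\end{equation}
On the other hand, let $H(y)=y-F(y)$. This function is Lipschitz, and $Y_t\le\delta/2+S_t$ for small $t$. So \eqref{MV} and \eqref{left} give
\begin{equation}\label{m2}
m_t=\EE[H(Y_t)]+L_t^-=\EE[H(Y_t\wedge\delta)]+O(t^4).
\end{equation}

Set $\kappa=\EE[(\NN-1)_+]/5$. Let $t\le1/2$ be so small that $|\Lambda|\le1/8$ on $[0,t]$. Choose $t'\in[0,t]$ that minimizes $s\mapsto\Lambda_s-s/t$ over $[0,t]$ up to an error of $\kappa t$. This function is at most $-7/8$ at $s=t$ and at least $-5/8$ on $[0,t/2]$, so $t'\ge t/2\ge t^2$. By the choice of $t'$, we have $\Lambda_{t'}-\Lambda_{t'-t^2}\le t+\kappa t$. Keeping only $r=0$ and $r=t^2$ in \eqref{m1} at time $t'$, we obtain
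\begin{equation}\label{m3}
m_{t'}\ge\EE[(t\NN-t)_+]-\kappa t=4\kappa t.
\end{equation}

In case (i), $H\le0$ on $[0,\delta]$, so \eqref{m3} contradicts \eqref{m2}. This proves (i).

In case (ii), $H$ is non-decreasing on $[0,\delta]$, and $Y_t\ge Y_{t'}$. Hence \eqref{m2} and \eqref{m3} show that
\begin{equation}\label{m4}
m_t\ge3\kappa t\quad\text{for \emph{all} small }t.
\end{equation}

\medskip

\noindent\textbf{Step 3: averaging over the time of the maximum.} For $\lambda\in[0,\kappa]$, let
\[
V^\lambda=\sup_{0\le r\le t}\big(W_r-(\Lambda_t-\Lambda_{t-r})-\lambda r\big).
\]
Then $V^0\ge V^\lambda$, and $\EE[V^\lambda]\ge m_t-\lambda t\ge2\kappa t$ by \eqref{m4}. With $\rho=(\kappa t/2)^2$, consider the event
\[
A=\Big\{V^\lambda>L_t^-+\sup_{r\le\rho}W_r\Big\}.
\]
Since $\Lambda_{t-r}-\Lambda_t\le L_t^-$, we always have $V^\lambda\le L_t^-+\sup_{r\le t}W_r$. For the same reason, only times $r>\rho$ contribute to $V^\lambda$ on $A$, so that $V^0-V^\lambda\ge\lambda\rho$ on $A$. By the Cauchy--Schwarz inequality,
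\[
2\kappa t\le\EE[V^\lambda]\le L_t^-+\sqrt\rho+\sqrt{t\,\PP(A)}.
\]
For small $t$ we have $L_t^-\le\kappa t/2$, and thus $\PP(A)\ge\kappa^2t$. Consequently, $\EE[V^0-V^\lambda]\ge\lambda\kappa^4t^3/4$.

Now put $w_s=1+s$ and $Y^\lambda_t=Y_t[\Lambda+\lambda w]$. Since $Y_t^\lambda=\Lambda_t+\lambda w_t-B_t+V^\lambda$, we have shown that
\begin{equation}\label{gain}
\EE[Y_t^\lambda-Y_t]\le\lambda\big(w_t-\kappa^4t^3/4\big)
\end{equation}
for all small $t$, uniformly in $\lambda\in[0,\kappa]$.

\medskip

\noindent\textbf{Step 4: the contraction.} Let $\Lambda'$ be a second solution with $\Lambda'_0=0$. Take $T\le1$ so small that the above estimates hold on $(0,T]$, and that $|\Lambda|,|\Lambda'|\le\min(\delta/16,\kappa/2)$ on $[0,T]$. Define
\[
\lambda=\sup_{0\le s\le T}\frac{\Lambda'_s-\Lambda_s}{w_s}\in\big[0,\min(\delta/8,\kappa)\big].
\]
For $t\le T$, we have $Y_t[\Lambda']\le Y_t^\lambda\le\delta/2+S_t$ and $Y_t[-\Lambda']\ge Z_t-2\lambda$. Since $f\le1$ on $(0,\delta)$ and $g(x)\le Cx^7$, it follows that
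\begin{align*}
\Lambda'_t-\Lambda_t&\le\EE[F(Y_t^\lambda)-F(Y_t)]+\EE[G(Z_t)-G(Z_t-2\lambda)]\\
&\le\EE[Y_t^\lambda-Y_t]+2\lambda\|f\|_\infty\,\PP(S_t>\delta/2)+2C\lambda\,\EE[Z_t^7]\\
&\le\lambda\big(w_t-\kappa^4t^3/4+O(t^{7/2})\big).
\end{align*}
The last line uses \eqref{gain} and \eqref{left}, and its error term does not depend on $\lambda$ or $T$. If $T$ was chosen small enough, then
\[
\frac{\Lambda'_t-\Lambda_t}{w_t}\le\lambda\big(1-\kappa^4t^3/16\big),\qquad t\in[0,T].
\]
The left-hand side also tends to zero as $t\downarrow0$. If $\lambda>0$, its supremum would therefore be smaller than $\lambda$, which is absurd. So $\Lambda'\le\Lambda$ near zero, and exchanging the two solutions proves (ii). \qed

\subsection{The densities at a positive time}\label{sub:prof}

In this subsection, $f$ and $g$ are merely integrable, and $\Lambda$ is a solution on $[0,t)$ for some $t>0$.

We first record two standard facts. The bound $u(t-,\cdot)\le p_t*f$ shows that $f_t$ is bounded and tends to zero at infinity. Also, $f_t$ is real analytic on $(0,\infty)$. To see this, hold the front at $\Lambda_{t-}$ from time $t$ on. Every point $(t,x)$ with $x>\Lambda_{t-}$ then has a neighborhood that avoids the front. By It\^o's formula, the density of the surviving particles solves the heat equation there, and it is thus analytic in $x$. The same statements hold for $g_t$.

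We write $u(s,\cdot)=u(s-,\cdot)\mathbf 1_{(\Lambda_s,\infty)}$ for the density after a possible jump at time $s$. The first lemma shows that the two phases cannot both be present at the front.

\begin{lem}\label{lem:dich}
Let $\beta(r)=\Lambda_{t-}-\Lambda_{t-r}$. If $\liminf_{r\downarrow0}\beta(r)/\sqrt r<\infty$, then $f_t(0+)=0$. Otherwise, $g_t(x)=O(x^M)$ as $x\downarrow0$, for every $M$. The same holds with $(\beta,f_t,g_t)$ replaced by $(-\beta,g_t,f_t)$.
\end{lem}

\noindent\textbf{Proof.} Both densities are bounded by a constant $C$ at time $t/2$. Lebesgue measure is reversible for Brownian motion, so for a Brownian motion $W$ and $x>0$,
\begin{align*}
f_t(x)&\le C\,\PP\big(x+W_r\ge-\beta(r)\ \text{for all }r\in(0,t/2]\big),\\
g_t(x)&\le C\,\PP\big(x+W_r\ge\beta(r)\ \text{for all }r\in(0,t/2]\big).
\end{align*}

Suppose that $\beta(r_j)\le K\sqrt{r_j}$ along a sequence $r_j\downarrow0$. The event that $W_{r_j}<-(K+1)\sqrt{r_j}$ for infinitely many $j$ has positive probability by Fatou's lemma, and hence probability one by Blumenthal's law. So the first bound tends to zero as $x\downarrow0$.

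Otherwise, for each $K>0$ there is an $r_0\in(0,t/2]$ with $\beta(r)\ge(K+1)\sqrt r$ on $(0,r_0]$. For $x^2<r_0$, the event in the second bound forces $W_r\ge K\sqrt r$ on $[x^2,r_0]$. It therefore forces
\[
\int_{x^2}^{r_0}W_r\,r^{-3/2}\dd r\ge K\log(r_0/x^2).
\]
The integral is a centered Gaussian variable with variance at most $4\log(r_0/x^2)$. Hence $g_t(x)\le C(x^2/r_0)^{K^2/8}$, and $K$ is arbitrary. The last assertion follows by symmetry. \qed

\medskip

Next, we count how often the density rises above the critical value. For $h:\R\to[0,\infty)$, let $N(h)$ be the supremum of all $n$ for which there are points
\[
x_1<y_1<x_2<\dots<y_{n-1}<x_n\quad\text{with}\quad h(x_i)>1>h(y_i).
\]
We set $N(h)=0$ if $h\le1$.

\begin{lem}\label{lem:humps}
For $0<s<t$, we have $N(u(t-,\cdot))\le N(u(s,\cdot))$. Moreover, $N(u(t-,\cdot))<\infty$, and there is a $\delta>0$ such that
\begin{equation}\label{landing}
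f_t\le1\ \text{on }(J_t^+,J_t^++\delta),\quad\text{with equality at only countably many points.}
\end{equation}
The analogous statements hold for the left phase.
\end{lem}

\noindent\textbf{Proof.} If $h$ tends to zero at $\pm\infty$, then $h-1$ has exactly $2N(h)$ sign changes. Convolution with a Gaussian kernel does not increase the number of sign changes of a bounded function \cite[Chapter 5]{Ka}, so it does not increase $N$. Neither does multiplication by the indicator of a right half-line.

Take finite subsets of $[s,t)$ that increase to a dense subset. Let $u_j$ be the density at time $t$ obtained from $u(s,\cdot)$ when absorption is tested only at the times of the $j$-th subset. It results from finitely many of the two operations above, so $N(u_j)\le N(u(s,\cdot))$. Since $\Lambda$ is right-continuous, $u_j$ decreases to $u(t-,\cdot)$ almost everywhere. The limit is continuous on $(\Lambda_{t-},\infty)$ and vanishes elsewhere. The points $x_i,y_i$ in the definition of $N(u(t-,\cdot))$ can thus be chosen among the points of convergence, and the first claim follows.

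Since $\Lambda$ has bounded variation, it is differentiable at some $s\in(0,t)$. For this $s$, Lemma \ref{lem:dich} gives $f_s(0+)=0$. The analytic function $f_s$ tends to zero at both ends of $(0,\infty)$, so it equals $1$ at only finitely many points. Hence $N(u(t-,\cdot))\le N(u(s,\cdot))<\infty$.

It follows that $f_t-1$ does not change sign on some interval $(J_t^+,J_t^++\delta)$. By analyticity, its zeros are countable. Finally, $F_t(J_t^+)=J_t^+$, while $F_t(x)<x$ along a sequence $x\downarrow J_t^+$. So the sign is negative, which is \eqref{landing}. \qed

\subsection{Proofs of Theorem \ref{thm:cont} and Proposition \ref{prop:crit}}\label{sub:end}

We can now continue a solution past any positive time.

\begin{prop}\label{prop:step}
Let $\Lambda$ be a physical solution on $[0,t)$, where $0<t<\infty$. Then $J_t^+J_t^-=0$, and $\Lambda$ has a physical extension to $[0,t+\epsilon)$ for some $\epsilon>0$. Every such extension satisfies $\Delta\Lambda_t=J_t^+-J_t^-$, and any two of them agree near $t$.
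\end{prop}

\noindent\textbf{Proof.} We distinguish two cases.

\medskip

\noindent\textbf{Case 1:} $f_t(0+)=g_t(0+)=0$. Then $J_t^\pm=0$, so a physical extension has $\Delta=0$. The data \eqref{restart} satisfy \eqref{avg} with $a=b=0$, for which $\Theta(c)=-c$. Lemma \ref{lem:slope} and Proposition \ref{prop:local} give uniqueness near $t$, and Lemma \ref{lem:exist}(b) gives a continuous extension.

\medskip

\noindent\textbf{Case 2:} one of the two densities does not tend to zero at $0$. By symmetry, we may assume that it is $f_t$. Lemma \ref{lem:dich} gives $g_t(x)=O(x^7)$, so $J_t^-=0$. For a physical extension, $\Delta\in[0,J_t^+]$, and therefore $\widetilde g(x)=O(x^7)$ in \eqref{restart}. Moreover, \eqref{jump} reads $F_t(\Delta)=\Delta$. If $\Delta<J_t^+$, then
\[
\int_0^x\widetilde f=F_t(\Delta+x)-\Delta\ge x,\qquad 0<x<J_t^+-\Delta,
\]
which is excluded by Proposition \ref{prop:critlocal}(i). So $\Delta=J_t^+$. By \eqref{landing}, $\widetilde f\le1$ near zero, and Proposition \ref{prop:critlocal}(ii) gives uniqueness near $t$.

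Conversely, $\Delta=J_t^+$ satisfies \eqref{jump}. By \eqref{landing}, the resulting data satisfy the assumptions of Lemma \ref{lem:exist}(b). That lemma provides a continuous $\widetilde\Lambda$, and hence a physical extension. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:cont}.} Suppose that two physical extensions of the given solution differ at some time, and let $t\ge t_0$ be the infimum of such times. They agree on $[0,t)$, so by Proposition \ref{prop:step} they agree near $t$, a contradiction. All physical extensions thus combine into a maximal one, defined on some interval $[0,T^*)$. Proposition \ref{prop:step} rules out $T^*<\infty$, and it also gives the stated description of the jumps at every $t>0$.

It remains to count the jumps. By Lemma \ref{lem:humps}, the function $s\mapsto N(u(s,\cdot))$ is finite and non-increasing on $(0,\infty)$. Suppose that $\Delta\Lambda_s=J_s^+>0$. Then $F_s(J_s^+)=J_s^+$, and $f_s$ is analytic and not identically $1$, so $f_s(x_0)>1$ for some $x_0\in(0,J_s^+)$. By \eqref{landing}, $f_s\le1$ on an interval immediately to the right of $J_s^+$, and $f_s(y_0)<1$ at some point $y_0$ of that interval. Any chain of points in the definition of $N(u(s,\cdot))$ lies beyond this interval, so it can be prolonged by $\Lambda_{s-}+x_0$ and $\Lambda_{s-}+y_0$ to a chain for $u(s-,\cdot)$. Hence
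\[
N(u(s,\cdot))\le N(u(s-,\cdot))-1.
\]
There are therefore at most $N(u(t/2,\cdot))<\infty$ jumps to the right in $[t,\infty)$. Jumps to the left are counted in the same way. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:crit}.} The assumptions give $J_0^\pm=0$, so every physical solution has $\Lambda_0=0$. Lemma \ref{lem:exist}(b) provides a physical solution near zero, and Proposition \ref{prop:critlocal}(ii) shows that any two agree near zero. Theorem \ref{thm:cont} extends both statements to $[0,\infty)$. \qed

\end{document}
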